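# Ellipsoid covers and quasi-convex quasi-distances: a short proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bownik, Li and Weissblat proved that the quasi-distances induced by continuous ellipsoid covers of $\mathbb R^n$ are, up to equivalence, exactly the quasi-convex, 1-Ahlfors-regular ones. We give a short, self-contained proof of both directions. The main step of the original proof is a growth estimate for balls, obtained by comparing the volumes and shapes of neighbouring ellipsoids. We obtain it by reflecting one vector through the centre of one ellipsoid. In particular, the growth estimate needs no hypothesis on volumes.

## 1. The theorem

A *centred ellipsoid* is a set $E=M\mathbb B$, where $\mathbb B$ is the closed unit ball of $\mathbb R^n$ and $M$ is an invertible matrix. Thus $E$ is convex, $E=-E$, and $E-E=2E$. We write $|\cdot|$ for Lebesgue measure.

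Consider a family $\Theta$ of ellipsoids $\theta_x^r=x+E_x^r$, indexed by $x\in\mathbb R^n$ and $r>0$, with each $E_x^r$ centred. It is a *continuous ellipsoid cover* if there are constants $a_1,\dots,a_6>0$ such that
$$
a_1r\le |E_x^r|\le a_2r \tag{V}
$$
for all $x,r$, and the *shape condition*
$$
a_3(s/r)^{a_4}E_x^r\subseteq E_y^s\subseteq a_5(s/r)^{a_6}E_x^r \tag{S}
$$
holds whenever $s\le r$ and $\theta_x^r\cap\theta_y^s\ne\emptyset$.

This is [3, Definition 3.1] with $r=2^{-t}$. The matrix inequalities used there are the same as (S), because $\|M^{-1}N\|\le C$ means $N\mathbb B\subseteq CM\mathbb B$, and $1/\|N^{-1}M\|\le\|M^{-1}N\|$ always holds. A cover induces the function
$$
\rho_\Theta(x,y)=\inf\{|\theta|:\ \theta\in\Theta,\ x,y\in\theta\}.
$$

A *quasi-distance* is a symmetric function $\rho:\mathbb R^n\times\mathbb R^n\to[0,\infty)$ that vanishes exactly on the diagonal and satisfies $\rho(x,z)\le\kappa(\rho(x,y)+\rho(y,z))$ for some $\kappa\ge1$. Its balls are $B(x,r)=\{y:\rho(x,y)<r\}$. Two quasi-distances are *equivalent* if each is at most a constant multiple of the other.

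We call $\rho$ *1-Ahlfors-regular* if there is $c\ge1$ with $r/c\le|B(x,r)|\le cr$ for all $x,r$. We call it *quasi-convex* if there are $Q\ge1$ and centred ellipsoids $E_x^r$ with
$$
x+E_x^r\subseteq B(x,r)\subseteq x+QE_x^r\qquad\text{for all }x,r. \tag{Q}
$$

**Theorem** (Bownik, Li and Weissblat [3, Theorem 4.9]).

**(i)** *For every continuous ellipsoid cover $\Theta$, the function $\rho_\Theta$ is a quasi-convex, 1-Ahlfors-regular quasi-distance.*

**(ii)** *Let $\rho$ be a quasi-convex, 1-Ahlfors-regular quasi-distance. For any choice of ellipsoids satisfying (Q), the family $\Theta=\{x+E_x^r\}$ is a continuous ellipsoid cover, and $\rho_\Theta$ is equivalent to $\rho$.*

### Previous work

Ellipsoid covers are due to Dahmen, Dekel and Petrushev [4]. That $\rho_\Theta$ is a 1-Ahlfors-regular quasi-distance goes back to [4, 5]. The comparison of its balls with ellipsoids of the cover is stated in [6, Theorem 2.7] and proved in [2, Proposition 2.10]. Part (i) is deduced in [3] from these results.

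The substance of the theorem is part (ii). The only earlier proof I know is that of [3], which has four stages:

1. recentring and reverse inclusion for nested ellipsoids (Theorem 2.1 and Lemmas 2.2–2.4 there);
2. a comparison of neighbouring ellipsoids, using Ahlfors regularity (Lemma 4.7);
3. a growth estimate for balls, the *inner property*, deduced from the first two stages and then transferred to ellipsoids (Theorem 4.8 and Lemma 4.6);
4. a two-case verification of a variant of (S) ordered by volume, which is separately shown to be equivalent to (S) (Lemma 3.3).

The authors identify the arguments around the inner property as the most demanding in their paper.

### What is new

The new ingredient is Lemma 1 below. It gives the growth of balls directly from the symmetry of $\rho$ and the central symmetry of an ellipsoid, with no volumes and no comparison of ellipsoids. Both the shape condition and the equivalence of $\rho$ and $\rho_\Theta$ then follow by short direct arguments. The recentring lemmas, the preliminary comparison of neighbours, the reformulation of (S) and the case distinction are not needed.

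The proof also gives two improvements.

* The shape condition holds with $a_4=1$ and with $a_6$ equal to
$$
b=\frac{\log(1+1/Q)}{\log(2\kappa)}.
$$
The exponent in [3] depends also on $n$ and on the Ahlfors constant.
* Every quasi-convex quasi-distance has the inner property. The hypothesis of Ahlfors regularity in [3, Theorem 4.8] can be dropped (Corollary 3).

We keep two ideas from [3]: iterating a one-step dilation of balls, and deriving the left inclusion in (S) from an upper inclusion by comparing volumes. Lemma 2 is the concentric case of [3, Theorem 2.1]. Section 4 condenses the known arguments for (i), so that no result on covers has to be quoted. The reflection is analogous to the comparison of adjacent intervals in the Beurling–Ahlfors theory of quasisymmetric functions [1].

## 2. Two lemmas

For a quasi-distance $\rho$ satisfying (Q), put
$$
K=2\kappa,\qquad q=1+1/Q,\qquad\text{so that } q=K^b .
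$$
We use the triangle inequality in the form
$$
\rho(x,y)<r\ \text{ and }\ \rho(y,z)<r\quad\Longrightarrow\quad\rho(x,z)<Kr. \tag{T}
$$

**Lemma 1 (reflection).** *Let $\rho$ be a quasi-distance satisfying (Q). If $x+v\in B(x,r)$, then $x+q^kv\in B(x,K^kr)$ for every integer $k\ge0$.*

*Proof.* Put $y=x+v$. Since $\rho$ is symmetric, $x\in B(y,r)$, so $-v\in QE_y^r$. Since $E_y^r$ is symmetric, $v/Q\in E_y^r$. Hence
$$
x+qv=y+v/Q\in B(y,r),
$$
and (T) gives $x+qv\in B(x,Kr)$. Now iterate. ∎

**Lemma 2.** *If $E\subseteq F$ are centred ellipsoids, then $F\subseteq\frac{|F|}{|E|}E$.*

*Proof.* After a linear change of variables, $E=\mathbb B$. The semi-axes of $F$ are then all at least $1$, and their product is $|F|/|E|$. So each is at most $|F|/|E|$. ∎

## 3. Proof of (ii)

**Volume.** By (Q) and Ahlfors regularity, (V) holds with $a_1=1/(cQ^n)$ and $a_2=c$.

**Shape.** Suppose that $s\le r$ and that $\theta_x^r$ meets $\theta_y^s$. Then $B(x,r)$ meets $B(y,r)$, so two applications of (T) give
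$$
B(x,r)\cup B(y,r)\subseteq B(x,K^2r)\subseteq x+F,\qquad\text{where } F=QE_x^{K^2r}. \tag{1}
$$
In particular $E_x^r\subseteq F$. By Lemma 2 and (V), $F\subseteq AE_x^r$ with $A=Q^nK^2a_2/a_1$.

Choose the integer $k\ge0$ with $K^k\le r/s<K^{k+1}$, so that $q^{-k}\le q(s/r)^b$. Let $v\in E_y^s$. By Lemma 1, both $y$ and $y+q^kv$ lie in $B(y,r)$. By (1), their difference $q^kv$ lies in $2F\subseteq 2AE_x^r$. Therefore
$$
E_y^s\subseteq 2qA\,(s/r)^b\,E_x^r .
$$
This is the right inclusion in (S), with $a_5=2qA$ and $a_6=b$.

In particular $E_y^s\subseteq a_5E_x^r$, so Lemma 2 and (V) give
$$
a_5E_x^r\subseteq\frac{a_5^n\,a_2\,r}{a_1\,s}\,E_y^s .
$$
This is the left inclusion in (S), with $a_3=a_5^{1-n}a_1/a_2$ and $a_4=1$. Hence $\Theta$ is a continuous ellipsoid cover.

**Equivalence.** If $x,y\in\theta_z^r$, then (Q), (T) and (V) give $\rho(x,y)<Kr\le K|\theta_z^r|/a_1$. Thus $\rho\le(K/a_1)\rho_\Theta$.

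Conversely, fix an integer $m\ge0$ with $q^m\ge Q$, and let $r>\rho(x,y)$. By Lemma 1 and (Q),
$$
q^m(y-x)\in QE_x^{K^mr}.
$$
Hence $x,y\in\theta_x^{K^mr}$, and so $\rho_\Theta(x,y)\le a_2K^mr$. Letting $r\downarrow\rho(x,y)$ gives $\rho_\Theta\le a_2K^m\rho$. ∎

## 4. Proof of (i)

Let $\Theta$ be a cover, and write $B(x,r)=\{y:\rho_\Theta(x,y)<r\}$. Put $\ell=1/(2a_2)$, and choose $L\ge1/a_1$ so large that $2a_5(a_1L)^{-a_6}\le1$. We claim that
$$
\theta_x^{\ell r}\subseteq B(x,r)\subseteq\theta_x^{Lr}. \tag{2}
$$
The first inclusion holds because $|\theta_x^{\ell r}|<r$. For the second, let $y\in B(x,r)$. Then $x,y\in\theta_z^s$ for some $z,s$ with $a_1s\le|\theta_z^s|<r$. So $s/(Lr)\le1/(a_1L)\le1$, and $\theta_z^s$ meets $\theta_x^{Lr}$ at $x$. By (S),
$$
y-x\in2E_z^s\subseteq2a_5(a_1L)^{-a_6}E_x^{Lr}\subseteq E_x^{Lr}.
$$
This proves (2).

**Quasi-distance.** Clearly $\rho_\Theta$ is symmetric and $\rho_\Theta(x,x)=0$. Applying (S) with equal centres gives
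$$
E_x^r\supseteq a_5^{-1}r^{a_6}E_x^1\quad(r\ge1),\qquad E_x^r\subseteq a_5r^{a_6}E_x^1\quad(r\le1).
$$
The first inclusion shows that $\rho_\Theta$ is finite. The second, with (2), shows that $\rho_\Theta(x,y)=0$ forces $y=x$.

If $r>\rho_\Theta(x,y)+\rho_\Theta(y,z)$, then $x,z\in\theta_y^{Lr}$ by (2), so $\rho_\Theta(x,z)\le a_2Lr$. This gives the triangle inequality with $\kappa=a_2L\ge1$.

**Quasi-convexity.** By (2), Lemma 2 and (V),
$$
x+E_x^{\ell r}\subseteq B(x,r)\subseteq x+E_x^{Lr}\subseteq x+\frac{a_2L}{a_1\ell}\,E_x^{\ell r}.
$$

**Ahlfors regularity.** By (2) and (V), $a_1\ell r\le|B(x,r)|\le a_2Lr$. ∎

*Remark on measurability.* The ball $B(x,r)$ is the union of those $\theta\in\Theta$ with $x\in\theta$ and $|\theta|<r$. The union $U$ of their interiors is open and has positive lower density at every point of the ball. By the Lebesgue density theorem, $B(x,r)\setminus U$ is null, so the ball is measurable.

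## 5. Two consequences

The proof of the theorem is complete, and neither statement below was used in it. The first is the inner property of [3, Definition 4.5], with no assumption on volumes.

**Corollary 3.** *If a quasi-distance satisfies (Q), then for all $x\in\mathbb R^n$, $r>0$ and $\lambda\ge1$,*
$$
\frac{\lambda^b}{Q+1}\,\bigl(B(x,r)-x\bigr)\subseteq B(x,\lambda r)-x .
$$

*Proof.* Choose $k\ge0$ with $K^k\le\lambda<K^{k+1}$, and let $v\in B(x,r)-x$. By Lemma 1 and (Q), $(q^k/Q)v\in E_x^{\lambda r}$. Since $\lambda^b/(Q+1)\le q^{k+1}/(Q+1)=q^k/Q$, we get
$$
\frac{\lambda^b}{Q+1}\,v\in E_x^{\lambda r}\subseteq B(x,\lambda r)-x. \qquad ∎
$$

The second is the form of the theorem described in the introduction of [3]. Following [2], call two covers $\Theta$ and $\widetilde\Theta$ *equivalent* if there is $C$ with $C^{-1}E_x^r\subseteq\widetilde E_x^r\subseteq CE_x^r$ for all $x,r$.

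**Corollary 4.** *The map $\Theta\mapsto\rho_\Theta$ induces a bijection from equivalence classes of continuous ellipsoid covers to equivalence classes of quasi-convex, 1-Ahlfors-regular quasi-distances.*

*Proof.* By the theorem, it suffices to show that two covers are equivalent exactly when their quasi-distances are. Tildes mark the objects belonging to $\widetilde\Theta$.

Suppose that $\widetilde E_x^r\subseteq CE_x^r$ for all $x,r$. The right inclusion in (S) gives a fixed $\lambda\ge1$ with $\widetilde\theta_x^r\subseteq\theta_x^{\lambda r}$. By (V), $\rho_\Theta\le(a_2\lambda/\widetilde a_1)\rho_{\widetilde\Theta}$.

Suppose instead that $\rho_\Theta\le C\rho_{\widetilde\Theta}$. Then (2), applied to both covers, gives $\widetilde\theta_x^r\subseteq\theta_x^{\lambda r}$ with $\lambda=\max(1,CL/\widetilde\ell)$. The left inclusion in (S) gives $\widetilde E_x^r\subseteq a_3^{-1}\lambda^{a_4}E_x^r$.

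Exchanging the two covers finishes the proof. ∎
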